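# Linearity is Sublogarithmic for All Graphs of Linear Neighbourhood Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contiguity and linearity measure how well the neighbourhoods of a graph can be described by intervals, using respectively one and several orders on its $n$ vertices. Crespelle, Le, Perrot and Phan showed that cographs, whose contiguity can be $\Omega(\log n)$, have linearity $O(\log n/\log\log n)$. We prove the same tight bound for every class of linear neighbourhood complexity. This includes all classes of bounded clique-width, twin-width or merge-width, and all small hereditary classes. We also determine the whole trade-off for these classes: with $s\ge 2$ orders, $O(1+\log n/\log s)$ intervals per vertex suffice, and this is optimal. If large half-graphs are excluded, one order and a constant number of intervals suffice. Finally, we settle the two classes for which linearity was introduced: its worst case is $\Theta(\log n/\log\log n)$ for interval graphs and $\Theta(\log n)$ for permutation graphs.

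## 1. Introduction

When the neighbours of a vertex are consecutive in some stored order, two integers describe them all, and they can be listed in time proportional to their number. Compression methods for large networks exploit this fact [3], and it leads to two graph parameters. The *contiguity* of a graph is the least $k$ such that, in some order on the vertices, every neighbourhood is a union of $k$ intervals. Its *linearity* is the least $k$ such that, for some $k$ orders, every neighbourhood is a union of $k$ intervals, one in each order. Either way, the graph is encoded by $\Theta(kn)$ integers.

For contiguity there is a general theory, which goes back to Welzl's work on range searching [20, 8]. It gives good orders from a bound on the *neighbourhood complexity*, that is, on the number of distinct traces that neighbourhoods leave on a set of $m$ vertices. The central case is when this number is $O(m)$, as it is for many of the classes studied in structural graph theory. The contiguity is then $O(\log n)$, and cographs show that this cannot be improved.

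For linearity there has been no such theory. Crespelle, Le, Perrot and Phan [11] showed that several orders beat the logarithmic bound on cographs, by an induction on the cotree. Is this gain due to the very special structure of cographs, or is it available wherever the logarithmic bound of Welzl's theory applies? We show that it is always available.

**Related work.** Crespelle and Gambette [9] introduced linearity in order to encode interval graphs and permutation graphs, and proved an $\Omega(\log n/\log\log n)$ lower bound for both classes. For cographs, the worst-case contiguity is $\Theta(\log n)$ [10] and the worst-case linearity is $\Theta(\log n/\log\log n)$ [10, 11].

Neighbourhood complexity is linear in classes of bounded expansion [18], bounded twin-width (see [6]), and bounded merge-width or flip-width [4]. Sylvester, Zamaraev and Zhukovskii [19] recently proved that it is linear in every *small* class, meaning a hereditary class with at most $n!\,C^n$ labelled $n$-vertex graphs for some constant $C$. The $O(\log n)$ bound on contiguity under linear neighbourhood complexity is worked out in [5]; see [13, 7] for algorithms and applications. To our knowledge, it was also the best bound on linearity, even for graphs of bounded clique-width.

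We use partitions of the vertices by their traces on a growing set. Counting the parts created by one more element is an idea found in the proof of Haussler's packing lemma [16]. Partitions by traces and their representatives are used in [19]. Chains of partitions in which each vertex interacts with few parts underlie merge-width [12, 14, 15]. In particular, [14] derives radius-1 merge-width $O(\log n)$ from linear neighbourhood complexity. Our bound requires a constant cost per level of the chain, even when there are only $O(\log n/\log\log n)$ levels.

**Our results.** For graphs of linear neighbourhood complexity, we show that $s\ge2$ orders bring the number of intervals per vertex down to $O(1+\log n/\log s)$ (Theorem 1). For instance, $n^\varepsilon$ orders make it constant. Our main result (Theorem 2) is that these graphs have linearity $O(\log n/\log\log n)$, with an encoding computable in polynomial time from the graph alone. Both bounds are tight. We also prove that their contiguity is bounded when large half-graphs are excluded (Theorem 3). Finally, the lower bound of [9] turns out to be tight for interval graphs (Theorem 4), but not for permutation graphs, whose worst-case linearity is $\Theta(\log n)$ (Theorem 5).

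**Outline of the paper.** Section 2 contains the definitions, the basic lower bound and a general method for building encodings by linearity. Section 3 is the core of the paper: it constructs a hierarchy of partitions and shows that each of its nodes needs few local orders. Section 4 proves the five theorems.

## 2. Preliminaries

Throughout, $G=(V,E)$ is a finite simple undirected graph with $n\ge4$ vertices. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. Logarithms are in base 2, and $[s]=\{1,\dots,s\}$. The constant in $O_c(\cdot)$ depends only on $c$.

### 2.1. Contiguity and linearity

It is useful to count orders and intervals separately.

**Definition 1 (Contiguity and linearity).** For $s\ge1$, $cont_s(G)$ is the least $k$ for which there are $s$ orders on $V$ such that each $N[v]$ is a union of at most $k$ sets, each an interval of one of these orders. The *contiguity* of $G$ is $cont(G)=cont_1(G)$.

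A *$p$-line-model* of $G$ is a list of $p$ orders on $V$ such that each $N[v]$ is a union of $p$ intervals, one in each order. The *linearity* $lin(G)$ is the least $p$ for which such a model exists.

Orders may be repeated and intervals may overlap. A vertex $v$ that does not need some order takes the interval $\{v\}$ in it.

**Remark 1.** If $lin(G)\le s$, then $cont_s(G)\le lin(G)$.

The following bound is in the spirit of those of [9, 10]. We include its proof because we need it for every $s$.

**Lemma 1.** *For all $s\ge1$ and all $n$, there is an $n$-vertex graph $G$, which is both a cograph and an interval graph, with $cont_s(G)\ge\lfloor\log_{2s+1}n\rfloor$.*

*Proof.* Let $h+1=\lfloor\log_{2s+1}n\rfloor$, where we may assume $h\ge0$. Take the complete $(2s+1)$-ary tree of height $h$, join each node to all its strict ancestors, and add isolated vertices until there are $n$ vertices. This graph is a cograph and an interval graph.

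Given $s$ orders, walk down from the root $u_0$. At most $2s$ vertices are next to $u_i$ in some order, so we can choose a child $u_{i+1}$ whose subtree contains none of them. At the end, no two vertices of $N[u_h]=\{u_0,\dots,u_h\}$ are consecutive in any order. Hence $u_h$ needs $h+1$ intervals. ∎

With $s=\lceil\log n\rceil$ and Remark 1, this gives the known $\Omega(\log n/\log\log n)$ lower bound on linearity.

### 2.2. Neighbourhood complexity

**Definition 2 (Neighbourhood complexity).** Let $c\ge1$ be an integer. We say that $G$ has *complexity at most $c$* if
$$|\{N(v)\cap Q: v\in V\}|\le c\,|Q|\qquad\text{for every nonempty }Q\subseteq V.$$
A class has *linear neighbourhood complexity* if one value of $c$ works for all its graphs.

The set $N(v)\cap Q$ is the *trace* of $v$ on $Q$. We denote by $\mathcal P(Q)$ the partition of $V$ according to traces on $Q$, so that $\mathcal P(\emptyset)=\{V\}$. A vertex $v$ *splits* a set $A$ if both $A\cap N(v)$ and $A\setminus N(v)$ are nonempty.

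**Remark 2.** A vertex of $Q$ splits no part of $\mathcal P(Q)$. Adding a vertex $v$ to $Q$ cuts in two exactly those parts that $v$ splits. If $G$ has complexity at most $c$, then $|\mathcal P(Q)|\le c|Q|+1$ for every $Q$, empty or not.

### 2.3. Layered models

Our orders will be assembled from independent choices, one for each of $L$ layers.

**Definition 3 (Layered model).** An *$(L,s,k)$-layered model* of a family $\mathcal F$ of subsets of $V$ consists of an order $\sigma(\chi)$ on $V$ for each $\chi=(\chi_0,\dots,\chi_{L-1})\in[s]^L$, and of an expression of each $F\in\mathcal F$ as a union of *pieces*. Each piece has a label $(j,a)$, with *layer* $j\in\{0,\dots,L-1\}$ and $a\in[s]$. We require that:

- each $F$ has at most $k$ pieces in each layer;
- a piece labelled $(j,a)$ is an interval of $\sigma(\chi)$ whenever $\chi_j=a$.

In a line-model, the pieces of a set must be placed in different orders. Reserving $ks$ orders for each layer would use $ksL$ orders. The next lemma removes the factor $s$ when $s\le\sqrt L$.

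**Lemma 2.** *Suppose that $\mathcal F$ has an $(L,s,k)$-layered model.*

1. *There are $s$ orders such that each $F\in\mathcal F$ is a union of at most $kL$ of their intervals.*
2. *There is a list of at most $12k\max(L,s^2)$ orders such that each $F\in\mathcal F$ is a union of intervals, at most one in each order.*

*Proof.* For the first statement, take the orders $\sigma(a,\dots,a)$ with $a\in[s]$.

For the second, Bertrand's postulate gives a prime $q$ between $\max(s,\sqrt L)$ and twice this number. Identify $[s]$ with a subset of $\mathbb F_q$, and give the layers distinct pairs $(\alpha_j,\beta_j)\in\mathbb F_q^2$. To the label $(j,a)$ associate the curve
$$\Gamma_{j,a}=\{(x,\ \alpha_jx^2+\beta_jx+a):x\in\mathbb F_q\}.$$
Each curve has $q$ points. Distinct curves of the same layer are disjoint, and curves of different layers share at most two points.

For each point $z\in\mathbb F_q^2$, choose $\chi^z\in[s]^L$ such that $\chi^z_j=a$ whenever $z\in\Gamma_{j,a}$. Our list consists of $3k$ copies of each order $\sigma(\chi^z)$. Its length is $3kq^2\le12k\max(L,s^2)$.

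Fix $F\in\mathcal F$. Divide its pieces into $k$ batches, each with at most one piece per layer, and reserve three copies of each order for each batch. A piece labelled $(j,a)$ can use $\sigma(\chi^z)$ for any $z\in\Gamma_{j,a}$.

Consider any $t\ge1$ pieces of one batch, and let $m(z)$ be the number of their curves through $z$. Since $t\le L\le q^2$,
$$\sum_z m(z)=tq,\qquad \sum_z m(z)^2\le tq+2t(t-1)\le3tq^2.$$
By the Cauchy–Schwarz inequality, these curves cover at least $t/3$ points. The $t$ pieces can therefore use at least $t$ of the reserved orders. By Hall's theorem, the pieces of the batch can be assigned to distinct reserved orders. ∎

## 3. Linearity of a graph and hierarchies of traces

In this section we build a substitute for the cotree. We fix a graph $G$ of complexity at most $c$ and an integer $b\ge20c$, and we set
$$L=\lceil\log_b n\rceil,\qquad \delta=4b^4.$$
Increasing $b$ makes the tree shallower. It is essential that the number of nodes of one level split by a vertex does not increase with $b$.

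**Definition 4 (Hierarchy).** A *hierarchy* is a sequence $(Q_j)_{j\ge0}$ of subsets of $V$, with $Q_0=\emptyset$ and $Q_j=V$ for $j\ge L$, such that the partitions $\mathcal P_j=\mathcal P(Q_j)$ satisfy the following for all $j\ge0$.

- **(H1)** $Q_{j+1}$ contains $Q_j$ and meets every part of $\mathcal P_j$.
- **(H2)** Every vertex splits at most $2c$ parts of $\mathcal P_j$.
- **(H3)** For every vertex $v$ and every $A\in\mathcal P_j$, one of the sets $A\cap N(v)$ and $A\setminus N(v)$ contains fewer than $\delta$ vertices of $Q_{j+4}$.

Condition (H1) makes each level depend on the previous one, while (H3) makes it depend on a later one. We therefore build all levels simultaneously.

**Lemma 3.** *The graph $G$ has a hierarchy, and one can be computed in polynomial time.*

*Proof.* Start with $Q_j=\emptyset$ for $j<L$ and $Q_j=V$ for $j\ge L$. As long as possible, choose $j$ with $1\le j<L$ and add to $Q_j$ a vertex of one of the following kinds, updating $\mathcal P_j$ accordingly:

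1. a vertex of $Q_{j-1}\setminus Q_j$;
2. a vertex in a part of $\mathcal P_{j-1}$ that does not meet $Q_j$;
3. a vertex that violates (H2) at level $j$;
4. a vertex that violates (H3) at level $j$.

The added vertex was not in $Q_j$; for rules 3 and 4, this follows from Remark 2. So the process stops after at most $nL$ steps, each taking polynomial time.

At the end, (H1) holds for all $j$. Conditions (H2) and (H3) hold for $1\le j<L$ because no rule applies. They hold for $j\ge L$ because no vertex splits a part of $\mathcal P(V)$. Condition (H2) is trivial for $j=0$. It remains to prove (H3) for $j=0$, and for this it suffices to show that $|Q_4|<\delta$.

Let $n_j$ be the final size of $Q_j$. We prove that $n_j\le b^j$ for all $j$.

**Counting the insertions.** Fix $j$ with $1\le j<L$. During the process, sets only grow and partitions only become finer.

Rule 1 is used at level $j$ at most $n_{j-1}$ times.

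The vertices added by rule 2 lie in distinct parts of the final $\mathcal P_{j-1}$, since each was separated from the previous ones when it was added. There are at most $cn_{j-1}+1$ of them.

Each use of rule 3 increases $|\mathcal P_j|$ by more than $2c$. The total increase of $|\mathcal P_j|$ is at most $cn_j$, so this rule is used at most $n_j/2$ times.

For rule 4, let $w(A)$ be the number of vertices of $A$ in the *final* set $Q_{j+4}$. Consider the following quantity, computed on the current partition:
$$\Phi=\sum_{A\in\mathcal P_j}\max\Big(0,\ \frac{w(A)}{\delta}-1\Big).$$
It is nonnegative, and initially at most $n_{j+4}/\delta$. Cutting a part in two never increases $\Phi$. Cutting it into two sets, each of weight at least $\delta$, decreases $\Phi$ by 1. Every use of rule 4 makes such a cut, because the current $Q_{j+4}$ is contained in the final one. So this rule is used at most $n_{j+4}/\delta$ times.

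Adding the four bounds and rearranging gives
$$n_j\le(2c+2)\,n_{j-1}+2+\frac{n_{j+4}}{2b^4}\qquad(1\le j<L).\tag{1}$$

**Solving the inequalities.** Let $\mu=\max_{j\ge0}n_j/b^j$, and suppose that $\mu>1$. We have $n_0=0$, and $n_j=n\le b^j$ for $j\ge L$. The maximum is thus attained at some $j$ with $1\le j<L$. Dividing (1) by $b^j$ gives
$$\mu\le\frac{2c+2}{b}\,\mu+\frac2b+\frac\mu2\le\Big(\frac{2c+4}{b}+\frac12\Big)\mu<\mu,$$
a contradiction. Hence $\mu\le1$, and $n_4\le b^4<\delta$. ∎

Fix a hierarchy. It defines a rooted tree whose nodes of level $j$, for $0\le j\le L$, are the parts of $\mathcal P_j$. A set that is a part at several levels gives one node at each of them. For $j<L$, the children of $A\in\mathcal P_j$ are the parts of $\mathcal P_{j+1}$ contained in $A$. No vertex splits a leaf.

Using (H1) from the root down, choose for each node $A$ of level $j$ a *representative* in $A\cap Q_{j+1}$, in such a way that it also represents the child of $A$ that contains it. For an internal node $A$ of level $j$, let $X_A$ be the set of representatives of its children. Then $X_A\subseteq A\cap Q_{j+2}$, and (H3) gives
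$$\min\big(|X_A\cap N(v)|,\ |X_A\setminus N(v)|\big)<\delta\qquad\text{for all }v\in V.\tag{2}$$

A node can have a very large number of children. Nevertheless, the number of orders needed on them depends only on $b$.

**Lemma 4.** *For each internal node $A$, there are $b^{20}$ orders on $X_A$ such that, for every vertex $v$, the set $N(v)\cap X_A$ is a union of at most three intervals of one of these orders.*

*Proof.* Let $j$ be the level of $A$, and write $X=X_A$ and $R=Q_{j+3}$. By (H1), every vertex has the same trace on $Q_{j+2}$, and thus on $X$, as some vertex of $R$. It is enough to treat the vertices of $R$.

Say that $r\in R$ has *type 0* if $|X\cap N(r)|\le|X|/2$, and *type 1* otherwise. Put $M(r)=X\cap N(r)$ for type 0, and $M(r)=X\setminus N(r)$ for type 1. Then $|M(r)|\le|X|/2$, and $|M(r)|<\delta$ by (2).

Let $j'=\max(j-1,0)$. Divide $R$ into *groups*, where two vertices are in the same group if they have the same type and lie in the same part of $\mathcal P_{j'}$. A group $Y$ *touches* $x\in X$ if $x\in M(r)$ for some $r\in Y$.

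**First step: each $x\in X$ is touched by at most $12c$ groups.** If $j=0$, there are at most two groups. Assume $j\ge1$.

Let $B\in\mathcal P_{j-1}$ contain a vertex $r\in R$ with $x\in M(r)$. By (H1), there is $r_0\in B\cap Q_j$. This vertex does not split $A$, so its trace on $X$ is $\emptyset$ or $X$. Hence the set of vertices of $X$ adjacent to exactly one of $r$ and $r_0$ is either $M(r)$ or $X\setminus M(r)$. All vertices of this set split $B$.

In the first case, $x$ splits $B$. By (H2), this happens for at most $2c$ parts $B$. In the second case, at least half of the vertices of $X$ split $B$. This happens for at most $4c$ parts, since (H2) allows at most $2c|X|$ pairs formed by a vertex of $X$ and a part that it splits. So there are at most $6c$ possible parts $B$, and each contains at most two groups.

**Second step: cutting each $M(r)$ in two.** For a group $Y$, let $H_Y$ be the set of those $x\in X$ that belong to $M(r)$ for at least $\delta$ vertices $r\in Y$.

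All vertices of $Y$ have the same type, so $\{r\in Y:x\in M(r)\}$ is one of the sets $Y\cap N(x)$ and $Y\setminus N(x)$. Moreover, $Y$ is contained in $Q_{j'+4}$ and in a single part of $\mathcal P_{j'}$. By (H3), one of these two sets has fewer than $\delta$ elements. Consequently, each $x\in H_Y$ belongs to $M(r)$ for more than half of the vertices $r\in Y$. Since $|M(r)|<\delta$ for all $r$, double counting gives $|H_Y|<2\delta$.

For $r\in Y$, put
$$M^+(r)=M(r)\cap H_Y,\qquad M^-(r)=M(r)\setminus H_Y.$$
Within $Y$, the set $M^+(r)$ is determined by the trace of $r$ on $H_Y$, so it takes at most $2c\delta$ values. With the first step, we obtain that every $x\in X$:

- belongs to at most $24c^2\delta$ distinct sets of the form $M^+(r)$;
- belongs to $M^-(r)$ for at most $12c\delta$ vertices $r\in R$.

**Third step: colouring.** Each of the distinct sets $M^+(r)$ meets fewer than $24c^2\delta^2$ others. Colour these sets greedily with $24c^2\delta^2$ colours, so that distinct sets of the same colour are disjoint. The *first colour* of $r$ is the colour of $M^+(r)$.

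Next, draw an arc from $r$ to $r'\ne r$ whenever $M(r)$ meets $M^-(r')$. All out-degrees are less than $12c\delta^2$. Every subgraph of the underlying undirected graph therefore has a vertex of degree less than $24c\delta^2$. So this graph has a proper colouring with $24c\delta^2$ colours, which gives the *second colour* of $r$.

The number of pairs of colours is
$$576c^3\delta^4=147456\,c^3b^{16}\le(20c)^4\,b^{16}\le b^{20}.$$
Consider the vertices $r$ with a given pair of colours. Their sets $M^+(r)$ are pairwise equal or disjoint. Each $M^-(r)$ is disjoint from $M^+(r)$, and from $M(r')$ for every other such vertex $r'$. Hence there is one order on $X$ in which all these sets $M^+(r)$ and $M^-(r)$ are intervals. In this order, $M(r)$ is a union of at most two intervals and $X\setminus M(r)$ of at most three. ∎

Fix an arbitrary order inside each leaf of the tree. Ordering the children of every internal node then determines an order on $V$, which we call a *tree order*. In a tree order, any union of consecutive children of a node is an interval, whatever the choices made at the other nodes.

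**Lemma 5.** *The family $\{N(v):v\in V\}$ has an $(L,b^{20},8c)$-layered model.*

*Proof.* View the orders of Lemma 4 as orders on the children of $A$. Let $\sigma(\chi)$ be the tree order in which each node of level $j$ uses its order number $\chi_j$.

Fix a vertex $v$ and a neighbour $w$ of $v$. The leaf containing $w$ is included in $N(v)$. The root is not, since $v\notin N(v)$. The highest node that contains $w$ and is included in $N(v)$ therefore has a parent, and $v$ splits this parent. It follows that $N(v)$ is the union, over the nodes $A$ split by $v$, of the children of $A$ that are included in $N(v)$.

At level $j$, there are at most $2c$ such nodes $A$. For each of them, the children whose representative is adjacent to $v$ form at most three intervals in one of the orders of $A$, say order number $a$. Deleting the children split by $v$ leaves exactly the children included in $N(v)$. We take the resulting intervals as pieces, with label $(j,a)$.

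Each deletion creates at most one more interval. By (H2) at level $j+1$, there are at most $2c$ deletions over all the nodes $A$ of level $j$. Layer $j$ thus has at most $3\cdot2c+2c=8c$ pieces. ∎

The hierarchy also gives information about a single order. Call a level $j<L$ *active* for $v$ if $v$ splits $X_A$ for some node $A$ of that level.

**Lemma 6.** *If every vertex has at most $\lambda$ active levels, then $cont(G)\le2c\delta\lambda+2$.*

*Proof.* Fix any tree order, and let $v\in V$. List the representatives of level $j$ in this order, and let $W_j$ be the binary word recording which of them are adjacent to $v$. A *change* in a word is a pair of consecutive distinct letters. The word $W_0$ has none.

We obtain $W_{j+1}$ from $W_j$ by replacing the letter of each node $A$ by the word of $X_A$. Since $X_A$ contains the representative of $A$, this creates no change unless $v$ splits $X_A$. If it does, then by (2) at most $2(\delta-1)+2=2\delta$ changes are created. By (H2), this happens for at most $2c$ nodes in each active level.

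Thus $W_L$ has at most $4c\delta\lambda$ changes. As $v$ splits no leaf, $N(v)$ is a union of at most $2c\delta\lambda+1$ intervals. One more interval covers $v$. ∎

## 4. Main results

### 4.1. Graphs of linear neighbourhood complexity

We begin with the trade-off between orders and intervals.

**Theorem 1.** *If $G$ has complexity at most $c$, then for every $s\ge2$,*
$$cont_s(G)=O_c\Big(1+\frac{\log n}{\log s}\Big).$$
*For every $s$, this order of magnitude is attained by cographs.*

*Proof.* Suppose that $s\ge(20c)^{20}$, and take $b=\lfloor s^{1/20}\rfloor$. Then $b\ge20c$ and $b\ge s^{1/40}$. Apply Lemma 5 and the first part of Lemma 2, and add the interval $\{v\}$ for each vertex $v$. This gives
$$cont_s(G)\le8c\Big\lceil\frac{40\log n}{\log s}\Big\rceil+1.$$
For smaller $s$, we have $\log s=O_c(1)$. Lemma 6 with $b=20c$ and $\lambda=L$ then gives $cont_s(G)\le cont(G)=O_c(\log n)$, as required. The lower bound is Lemma 1. ∎

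We can now prove the main theorem.

**Theorem 2.** *If $G$ has complexity at most $c$, then*
$$lin(G)=O\Big(c\,\frac{\log n}{\log\log n}+c^{41}\Big).$$
*In particular, every class of linear neighbourhood complexity has linearity $O(\log n/\log\log n)$, and this bound is tight. For fixed $c$, a corresponding line-model can be computed in deterministic polynomial time.*

*Proof.* Take $b=\max\big(20c,\lfloor(\log n)^{1/50}\rfloor\big)$. Then $L=O(\log n/\log\log n)$ and $b^{40}\le(20c)^{40}+(\log n)^{4/5}$. Apply Lemma 5 and the second part of Lemma 2, and add one order in which each vertex $v$ takes the interval $\{v\}$. We get
$$lin(G)\le96c\max(L,b^{40})+1,$$
which is the announced bound. Tightness follows from Lemma 1 and Remark 1.

The construction consists of the process of Lemma 3, the greedy colourings of Lemma 4 and the bipartite matchings of Lemma 2. Only the orders $\sigma(\chi^z)$ selected in Lemma 2 have to be written down. All these steps take polynomial time. ∎

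The classes listed below have linear neighbourhood complexity by [4, 6, 19].

**Corollary 1.** *Every small hereditary class, and every class of bounded clique-width, twin-width, merge-width or flip-width, has linearity $O(\log n/\log\log n)$. If such a class contains all cographs, then its worst-case linearity is $\Theta(\log n/\log\log n)$ and its worst-case contiguity is $\Theta(\log n)$.*

Our next result shows that, in these classes, the two parameters can grow only in the presence of half-graphs. A *half-graph of order $\ell$* in $G$ is a pair of sequences of vertices $u_1,\dots,u_\ell$ and $w_1,\dots,w_\ell$ such that $u_iw_{i'}\in E$ if and only if $i\le i'$. No condition is put on other adjacencies.

**Theorem 3.** *If $G$ has complexity at most $c$ and no half-graph of order $\ell$, then $cont(G)=O(c^5\,4^\ell)$.*

*Proof.* Take a hierarchy with $b=20c$, so that $\delta=O(c^4)$. By Lemma 6, it suffices to show that every vertex $v$ has fewer than $3\cdot4^\ell$ active levels.

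Suppose otherwise. We can then choose $4^\ell$ active levels $j_1<j_2<\cdots$ with $j_{t+1}\ge j_t+3$. For each $t$, choose a node $A_t$ of level $j_t$ and vertices $x_t^+,x_t^-\in X_{A_t}\subseteq Q_{j_t+2}$ such that $v$ is adjacent to $x_t^+$ and not to $x_t^-$. By (H1), some $y_t\in Q_{j_t+3}$ has the same trace as $v$ on $Q_{j_t+2}$. These vertices have two properties.

- If $t'\le t$, then $y_t$ is adjacent to $x_{t'}^+$ and not to $x_{t'}^-$.
- If $t'>t$, then $y_t\in Q_{j_{t'}}$, so $y_t$ is adjacent either to all of $A_{t'}$ or to none of it.

Colour each pair $t<t'$ by "all" or "none" accordingly. Since $4^\ell\ge\binom{2\ell}{\ell}$, Ramsey's theorem gives $\ell+1$ indices all of whose pairs have the same colour. Renumber them $1,\dots,\ell+1$.

If the colour is "none", then $x_i^+y_{i'}\in E$ if and only if $i\le i'$. If it is "all", then $y_ix_{i'+1}^-\in E$ if and only if $i\le i'$, for $i,i'\in[\ell]$. In both cases $G$ has a half-graph of order $\ell$, a contradiction. ∎

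A half-graph of order $2t$ contains $K_{t,t}$ as a subgraph. Theorem 3 therefore applies to planar graphs, to proper minor-closed classes and, by [18], to all classes of bounded expansion.

### 4.2. Interval graphs and permutation graphs

We turn to the two classes studied in [9]. Neither has linear neighbourhood complexity. For interval graphs, Lemma 2 can be combined with an interval tree of large degree, a standard structure in external-memory searching [1].

**Theorem 4.** *The worst-case linearity of interval graphs is $\Theta(\log n/\log\log n)$.*

*Proof.* The lower bound is from [9], or from Lemma 1. For the upper bound, let $b=\max(2,\lfloor(\log n)^{1/3}\rfloor)$ and $L=\lceil\log_b2n\rceil$. Represent each vertex $w$ by a segment $[l_w,r_w]$, where the $2n$ endpoints are distinct integers in $[0,b^L)$. Let $S(z)$ be the set of vertices whose segment contains the integer $z$. Then
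$$N[v]=\{w:l_v\le l_w\le r_v\}\cup S(l_v).$$
The first set is an interval of the order by left endpoints. We give an $(L,b,1)$-layered model of the sets $S(z)$. Lemma 2 then yields $lin(G)\le12\max(L,b^2)+1$, which proves the theorem.

Cut $[0,b^L)$ recursively into $b$ equal cells, down to cells of length 1. For a cell $C$, let $V_C$ be the set of vertices for which $C$ is the smallest cell containing their segment. The sets $V_C$, for the cells of depth less than $L$, are disjoint and cover $V$.

Let $C_1,\dots,C_b$ be the children of such a cell $C$. Order number $a$ on $V_C$ lists successively:

1. the segments starting in $C_a$, by decreasing left endpoint;
2. the segments starting before $C_a$ and ending after it;
3. the segments ending in $C_a$, by decreasing right endpoint;
4. the remaining segments.

These lists are disjoint, as no segment of $V_C$ is contained in $C_a$. For $z\in C_a$, the set $S(z)\cap V_C$ consists of a suffix of the first list, all of the second, and a prefix of the third. It is thus an interval of order number $a$.

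Let $\sigma(\chi)$ be the concatenation of the sets $V_C$, where cells of depth $j$ use order number $\chi_j$. A point $z$ lies in one cell of each depth, and $S(z)$ meets $V_C$ only for these cells. So $S(z)$ has at most one piece per layer. ∎

Permutation graphs behave differently.

**Theorem 5.** *The worst-case linearity of permutation graphs is $\Theta(\log n)$. Every proper hereditary subclass of permutation graphs has linearity $O(\log n/\log\log n)$.*

*Proof.* A permutation graph is given by points of the plane with distinct abscissas and distinct ordinates. Two points are adjacent when one is smaller than the other in both coordinates. Below, both $\le$ and $<$ between points are meant in both coordinates.

**Upper bound.** This is the range tree construction [2]. Assume that the abscissas are $0,\dots,n-1$. For each $j<\lceil\log n\rceil$, order the points $(x,y)$ by $\lfloor x/2^j\rfloor$ and then by $y$, and take two copies of this order.

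The points to the left of a vertex $v$ form a union of dyadic vertical strips, at most one of each width. The same holds for the points to its right. The neighbours of $v$ in such a strip form an interval of the corresponding order. With one more order for $v$ itself, $lin(G)\le2\lceil\log n\rceil+1$.

**Lower bound.** Let $h\ge1$ and $m=3^h$. Put $W=\{1,\dots,2m\}^2$ and $Z=\{m+1,\dots,2m\}^2$. Take the points of $W$, together with a point $v_z=z+(\frac12,\frac12)$ for each $z\in Z$. Perturb all coordinates by less than $\frac14$ to make them distinct, and keep naming points by their original coordinates. We obtain a permutation graph on $5\cdot9^h$ vertices, in which $w\in W$ is adjacent to $v_z$ if and only if $w\le z$ or $w>z$.

Consider one order $\sigma$ of a $p$-line-model of this graph, and let $I_z$ be the interval of $v_z$ in $\sigma$. To each triple $(z,i,j)$, with $z\in Z$ and $0\le i,j<h$, associate the point $z-(3^i,3^j)\in W$, which is a neighbour of $v_z$. Say that $\sigma$ *covers* the triple if this point lies in $I_z$. Each of the $m^2h^2$ triples is covered by some order of the model. We show that $\sigma$ covers at most $18hm^2$ triples.

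Call a covered triple $(z,i,j)$ *inner* if $\sigma$ also covers some $(z,i_0,j_0)$ with $i_0<i$ and $j_0<j$. In that case, choose one such triple and call its point the *witness* of $(z,i,j)$. For fixed $z$, the covered triples that are not inner have distinct values of $i-j$. So there are at most $2hm^2$ of them in total.

To count the inner triples, fix $w\in W$ and one of the two sides of $w$ in $\sigma$. Let $(z,i,j)$ and $(z',i',j')$ be inner triples with point $w$, whose witnesses $u$ and $u'$ lie on this side. By symmetry, assume that $u$ is between $w$ and $u'$ in $\sigma$, or equal to $u'$. Since $I_{z'}$ contains $w$ and $u'$, it contains $u$. Thus $u$ is adjacent to $v_{z'}$, and there are two cases.

- If $u\le z'$, then $(2\cdot3^{i-1},\,2\cdot3^{j-1})\le u-w\le z'-w=(3^{i'},3^{j'})$. Hence $(i,j)\le(i',j')$.
- If $u>z'$, then $z\ge u>z'$. Hence $(i,j)>(i',j')$.

The pairs $(i,j)$ arising for this point and this side therefore form a chain in $\{0,\dots,h-1\}^2$, so there are fewer than $2h$ of them. As $w$ and $(i,j)$ determine $z$, there are at most $4m^2\cdot2\cdot2h=16hm^2$ inner triples.

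It follows that $p\ge h/18$. For general $n$, take $h=\lfloor\log_9(n/5)\rfloor$ and add isolated vertices, which does not affect the argument.

**Proper subclasses.** Suppose that a hereditary subclass omits the graph of a permutation $\pi$. Then all its graphs come from permutations that avoid the pattern $\pi$. By the theorem of Marcus and Tardos [17], there are at most $C^n$ such permutations of length $n$, for some $C$ depending on $\pi$. The subclass is therefore small, and Corollary 1 applies. ∎

## 5. Perspectives

The advantage of linearity over contiguity discovered in [11] does not depend on cotrees. A linear bound on the number of traces is enough, and among all classes with such a bound, cographs are already a worst case for every number of orders.

No general gain of this kind exists for quadratic neighbourhood complexity. In the incidence graph of a projective plane, any two vertices lie together in at most two closed neighbourhoods. One order therefore covers $O(n)$ of the $\Theta(n^{3/2})$ adjacencies. The linearity is then $\Omega(\sqrt n)$, which matches the upper bound that Welzl's theory gives for contiguity.

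It remains to understand exactly when linearity is bounded. The condition of Theorem 3 is not necessary, since the bipartite half-graphs themselves have bounded contiguity. Lemma 1 suggests that the real obstructions are trees.

**Open question 1.** *Let a class have linear neighbourhood complexity and unbounded linearity. Must the ancestor relation of every rooted tree, or its complement, occur as the adjacency relation between two sets of vertices in some graph of the class?*

Our constants are large, and we have not tried to optimise them or the running time. For a single order, near-linear time algorithms with an $O(\log^2 n)$ guarantee are known [13].

**Open question 2.** *Does $lin(G)=O(c\log n/\log\log n)$ hold uniformly in $c$, without the additive term of Theorem 2? For fixed $c$, can such a line-model be computed in near-linear time?*
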